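\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumitem}

\title{Smooth Approximations of Quasispheres via Snowflakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\lra{\longrightarrow}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof that a quasisphere of any dimension is a Gromov-Hausdorff limit of locally smooth uniform quasispheres, a theorem due to D.~Ntalampekos in dimension 2 and to S.~Cattalani in general. The approximating metrics are given by a formula, and their quasisymmetry is read off from it. They are locally isometric to round spheres, and their distortion is bounded independently of the dimension.
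\end{abstract}

\section{Introduction}

A \textit{quasisphere} is a metric space that admits a quasisymmetric parameterization by a round sphere. Recognizing such spaces is a central problem in the uniformization of metric spaces; see \cite{BK02} and the survey \cite{N25b}. One obstacle is that a quasisphere can be a fractal with no rectifiable curves, so that the tools of smooth geometry do not apply to it directly.

It is therefore natural to ask for smooth approximations that keep the quasisymmetric distortion under control. Ntalampekos constructed them for compact surfaces \cite[Theorem~1.8]{N25}, and Cattalani extended the result to all dimensions \cite[Theorem~1]{C25}. The purpose of this note is to give an elementary proof of Cattalani's theorem, in the following slightly stronger form.

\begin{thm}\label{quasi_thm}
Let $(X,d_g)$ be a compact connected Riemannian manifold and let $d$ be a metric on $X$ such that $d_g$ is $\eta$-quasisymmetric to $d$. Then there are metrics $d_k$ on $X$, constants $L_k>0$, and a distortion function $\eta'$ depending only on $\eta$, such that
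\begin{enumerate}[label=\normalfont(\alph*)]
\item\label{local_item} $d_k$ is locally isometric to $L_kd_g$, the distance of the Riemannian metric $L_k^2g$;
\item\label{qs_item} $d_g$ is $\eta'$-quasisymmetric to $d_k$ for every $k$;
\item\label{limit_item} $d_k\to d$ uniformly on $X\times X$, and hence $(X,d_k)\to(X,d)$ in the Gromov-Hausdorff sense.
\end{enumerate}
\end{thm}

In \cite{C25}, the function $\eta'$ also depends on the dimension, and the local model is a variable conformal multiple of $g$. Remarks~\ref{general_rmk} and~\ref{length_rmk} describe the scope of our construction.

Both earlier proofs first build a Riemannian metric that matches the local size of $d$ at a small scale. This is done by triangulating and smoothing in \cite{N25} and by a conformal change in \cite{C25}. They then glue in the distances of $d$ along a finite set and establish quasisymmetry with the local-to-global theorem \cite[Theorem~2.8]{N25}, which is the hardest step. We keep their overall plan of enlarging $d_g$ and then shortening the long distances, but use none of these tools.

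The new ingredient is a small multiple $\tau$ of a snowflake of $d_g$, that is, of a power of $d_g$ with exponent less than 1. We choose $\tau$ to be uniformly small and yet larger than $d$ at small scales. It then hides the local size of $d$, so there is nothing to match, and a constant multiple $\rho$ of $d_g$ can serve as the local model. Up to a factor of 2, our approximating metric is
$$\min\{\rho,\max\{d,\tau\}\}.$$
Each of $\rho$, $d$, and $\tau$ satisfies the quasisymmetry inequality, and this inequality passes to maxima and minima. To obtain the triangle inequality, we only have to replace $d$ by a Lipschitz approximation.

The bi-Lipschitz counterpart of Theorem~\ref{quasi_thm} is \cite[Theorem~2]{C25}, which extends \cite[Theorem~1.11]{N25}. We include it because its proof shows the construction in its simplest form.

\begin{thm}\label{Lipschitz_thm}
Let $(X,d_g)$ be a compact connected Riemannian manifold and let $d$ be a metric on $X$ that is $L$-bi-Lipschitz to $d_g$. Then $d$ is a uniform limit of metrics that are locally isometric to $Ld_g$ and $L$-bi-Lipschitz to $d_g$.
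\end{thm}

Section~\ref{prelim_sec} fixes terminology and proves three elementary lemmas. Section~\ref{main_sec} gives the construction and deduces both theorems.

\section{Basic metric geometry}\label{prelim_sec}

A \textit{distortion function} is a homeomorphism $\eta:[0,\infty)\lra[0,\infty)$. A metric $\sigma$ on $X$ is \textit{$\eta$-quasisymmetric} to a metric $d$ on $X$ if the two induce the same topology and
\begin{equation}\label{qs_eqn}
d(x,y)\leq\eta\bigg(\frac{\sigma(x,y)}{\sigma(x,z)}\bigg)d(x,z)\qquad\forall\,x,y,z\in X,\quad z\neq x.
\end{equation}
The order is immaterial, since $d$ is then quasisymmetric to $\sigma$ with distortion function $t\mapsto 1/\eta^{-1}(1/t)$. The metrics are \textit{$L$-bi-Lipschitz} if $L^{-1}\sigma\leq d\leq L\sigma$. They are \textit{locally isometric} if they induce the same topology and agree on some neighborhood of each point. A \textit{pseudometric} satisfies the axioms of a metric, except that it may vanish on pairs of distinct points. The Gromov-Hausdorff distance between $(X,\sigma)$ and $(X,d)$ is at most $\frac12\sup|\sigma-d|$; see \cite[Theorem~7.3.25]{BBI01}.

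The first lemma is the H\"older continuity of quasisymmetries, due to Tukia and V\"ais\"al\"a \cite{TV80}; see also \cite[Corollary~11.5]{H01}. We include the proof, as we need to know what the exponent depends on.

\begin{lmm}\label{Holder_lmm}
Let $(X,\sigma)$ be a compact connected metric space and let $\sigma$ be $\eta$-quasisymmetric to $d$. Then $d\leq C\sigma^\alpha$ for some $C>0$ and some $\alpha\in(0,1]$, where $\alpha$ depends only on $\eta$.
\end{lmm}

\begin{proof}
Choose $a\in(0,1/2]$ with $\eta(a)\leq1/2$ and define $\alpha$ by $a^\alpha=1/2$. We may assume that $r:=\frac12\diam(X,\sigma)$ is positive. For $x\neq y$, put $Q(x,y):=d(x,y)/\sigma(x,y)^\alpha$. If $\sigma(x,y)\geq ar$, then
$$Q(x,y)\leq C:=(ar)^{-\alpha}\diam(X,d).$$
Suppose $0<\sigma(x,y)<ar$. By connectedness, $\sigma(x,\cdot)$ takes every value in $[0,r]$, so there is a point $z$ with $\sigma(x,z)=\sigma(x,y)/a$. By (\ref{qs_eqn}), $d(x,y)\leq a^\alpha d(x,z)$, which means that $Q(x,y)\leq Q(x,z)$. After replacing $y$ by $z$ finitely many times, we reach the first case. Thus $Q\leq C$.
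\end{proof}

The second lemma combines two classical devices: the Fr\'echet-Kuratowski embedding by distance functions, and Lipschitz approximation by the infimum formula familiar from McShane's extension theorem \cite{M34} (cf.\ \cite[Proposition~4.17]{S03}).

\begin{lmm}\label{regularization_lmm}
Let $d$ and $\rho$ be metrics on $X$ with $d\leq\rho+\theta$ for some constant $\theta>0$. Then there is a pseudometric $D$ on $X$ with $D\leq\rho$ and $|D-d|\leq\theta$.
\end{lmm}

\begin{proof}
For $p,x,y\in X$, define
$$f_p(x):=\inf_{z\in X}\big\{d(p,z)+\rho(z,x)\big\},\qquad D(x,y):=\sup_{p\in X}|f_p(x)-f_p(y)|.$$
Each $f_p$ is an infimum of nonnegative functions that are 1-Lipschitz for $\rho$, so it is 1-Lipschitz for $\rho$. Hence $D$ is a pseudometric and $D\leq\rho$. Moreover,
$$d(p,x)-\theta\leq f_p(x)\leq d(p,x).$$
The first inequality holds because $d(p,x)\leq d(p,z)+\rho(z,x)+\theta$ for all $z$, and the second follows by taking $z=x$. These bounds give $|f_p(x)-f_p(y)|\leq d(x,y)+\theta$ for every $p$, as well as $f_x(y)-f_x(x)\geq d(x,y)-\theta$. Thus $|D-d|\leq\theta$.
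\end{proof}

The third lemma takes the place of the gluing construction of \cite[Lemma~2.2]{N25}.

\begin{lmm}\label{max_lmm}
Let $\rho$ be a metric on $X$, let $D\leq\rho$ be a pseudometric, and let $\theta>0$. If $\phi:[0,\infty)\lra[0,\infty)$ is concave and nondecreasing and $\phi(t)=t$ for $t\leq\theta$, then $\widehat\rho:=\max\{D,\phi\circ\rho\}$ is a metric that is locally isometric to $\rho$.
\end{lmm}

\begin{proof}
The function $\phi$ is subadditive, nondecreasing, and zero only at $0$. So $\phi\circ\rho$ is a metric, and so is its maximum with $D$. We have $\widehat\rho=\rho$ wherever $\rho\leq\theta$, and $\widehat\rho\geq\theta$ elsewhere. Hence $\rho$ and $\widehat\rho$ have the same open balls of each radius at most $\theta/2$, and they agree on every such ball.
\end{proof}

\section{Smooth approximations}\label{main_sec}

In the bi-Lipschitz case, $d$ already lies below a multiple of $d_g$, and Lemma~\ref{max_lmm} is all that we need.

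\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{Lipschitz_thm}}}}]
For $\eps>0$, put $d_\eps:=\max\{d,\min\{Ld_g,\eps\}\}$. By Lemma~\ref{max_lmm}, this is a metric that is locally isometric to $Ld_g$. It satisfies $L^{-1}d_g\leq d\leq d_\eps\leq Ld_g$ and $d_\eps\leq d+\eps$.
\end{proof}

In the quasisymmetric case, we replace $d$ in this formula by the pseudometric of Lemma~\ref{regularization_lmm}, and the constant $\eps$ by a small snowflake of $d_g$.

\begin{proof}[{\bf{\emph{Proof of Theorem~\ref{quasi_thm}}}}]
By Lemma~\ref{Holder_lmm}, $d\leq Cd_g^\alpha$, where $\alpha\in(0,1]$ depends only on $\eta$. We may assume that $C=1$, by dividing $d$ by $C$ and multiplying the resulting approximations by $C$; this changes no distortion function.

Fix $\eps>0$ and define
$$u:=d_g/\eps,\qquad \rho:=\eps^\alpha u,\qquad \tau:=\eps^\alpha u^{\alpha/2}=(\eps d_g)^{\alpha/2}.$$
Then $d\leq\eps^\alpha u^\alpha\leq\eps^\alpha(u+1)=\rho+\eps^\alpha$. By Lemma~\ref{regularization_lmm}, there is a pseudometric $D$ with
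\begin{equation}\label{D_eqn}
D\leq\rho\qquad\textnormal{and}\qquad|D-d|\leq\eps^\alpha.
\end{equation}
Set
\begin{equation}\label{main_eqn}
d_\eps:=\max\big\{D,\min\{\rho,\tau\}\big\}=\min\big\{\rho,\max\{D,\tau\}\big\},
\end{equation}
where the two expressions agree because $D\leq\rho$. We verify \ref{local_item}--\ref{limit_item} for the sequence obtained by taking $\eps=1/k$.

\medskip
\textit{Local isometry.}
With $\theta=\eps^\alpha$ and $\phi(t)=\min\{t,\theta^{1-\alpha/2}t^{\alpha/2}\}$, we have $\min\{\rho,\tau\}=\phi\circ\rho$. By Lemma~\ref{max_lmm}, $d_\eps$ is a metric that is locally isometric to $\rho=\eps^{\alpha-1}d_g$.

\medskip
\textit{Quasisymmetry condition.}
We compare the second expression in (\ref{main_eqn}) with
$$m:=\min\big\{\rho,\max\{d,\tau\}\big\}.$$
Where $u\leq1$, we have $\rho\leq\tau$, so $d_\eps=\rho=m$. Where $u\geq1$, we have $|D-d|\leq\eps^\alpha\leq\tau$, so each of $\max\{D,\tau\}$ and $\max\{d,\tau\}$ is at most twice the other. In both cases,
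\begin{equation}\label{comparison_eqn}
m/2\leq d_\eps\leq2m.
\end{equation}
Let $x,y,z\in X$ with $z\neq x$, and put $t:=d_g(x,y)/d_g(x,z)$. Then
$$\rho(x,y)=t\rho(x,z),\qquad d(x,y)\leq\eta(t)d(x,z),\qquad\tau(x,y)=t^{\alpha/2}\tau(x,z).$$
Thus each of $F=\rho,d,\tau$ satisfies $F(x,y)\leq MF(x,z)$, where $M:=\max\{t,\eta(t),t^{\alpha/2}\}$. This inequality is preserved by maxima and minima, so it holds for $F=m$. By (\ref{comparison_eqn}),
$$d_\eps(x,y)\leq2m(x,y)\leq2Mm(x,z)\leq4Md_\eps(x,z).$$
Hence $d_g$ is $\eta'$-quasisymmetric to $d_\eps$, where
$$\eta'(t):=4\max\{t,\eta(t),t^{\alpha/2}\}$$
is a distortion function that depends only on $\eta$.

\medskip
\textit{Gromov-Hausdorff convergence.}
By (\ref{main_eqn}), $D\leq d_\eps\leq D+\tau$. Together with (\ref{D_eqn}), this gives
$$|d_\eps-d|\leq\eps^\alpha+\big(\eps\diam(X,d_g)\big)^{\alpha/2},$$
and the right-hand side tends to zero with $\eps$.
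\end{proof}

\begin{rmk}\label{general_rmk}
The proof uses nothing about $(X,d_g)$ except that it is a compact connected metric space. Theorem~\ref{quasi_thm} therefore holds for every such space, with approximations that are locally isometric to rescalings of it. This covers manifolds with boundary, Finsler manifolds, and polyhedra.
\end{rmk}

\begin{rmk}\label{length_rmk}
The word ``locally'' cannot be dropped from Theorem~\ref{quasi_thm}, because a Gromov-Hausdorff limit of compact Riemannian manifolds is a length space and $(X,d)$ need not be one. Globally Riemannian approximation under the additional hypothesis that $d$ is a length metric is discussed in \cite[Remark~17]{C25}. We do not treat that separate statement: the length metric induced by $d_\eps$ is $\eps^{\alpha-1}d_g$, which diverges as $\eps\to0$ if $\alpha<1$.
\end{rmk}

\begin{thebibliography}{9}

\bibitem{BK02} M.~Bonk and B.~Kleiner, \textit{Quasisymmetric parametrizations of two-dimensional metric spheres}, Invent. Math. 150 (2002), 127--183.

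\bibitem{BBI01} D.~Burago, Y.~Burago, and S.~Ivanov, \textit{A Course in Metric Geometry}, Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{C25} S.~Cattalani, \textit{Smooth approximations of quasispheres}, arXiv:2503.09253.

\bibitem{H01} J.~Heinonen, \textit{Lectures on Analysis on Metric Spaces}, Universitext, Springer, 2001.

\bibitem{M34} E.~J.~McShane, \textit{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{N25} D.~Ntalampekos, \textit{Characterization of quasispheres via smooth approximation}, arXiv:2502.10006.

\bibitem{N25b} D.~Ntalampekos, \textit{Uniformization of metric surfaces: A survey}, arXiv:2505.02697.

\bibitem{S03} S.~Semmes, \textit{Notes on metrics, measures, and dimensions}, arXiv:math/0302190.

\bibitem{TV80} P.~Tukia and J.~V\"ais\"al\"a, \textit{Quasisymmetric embeddings of metric spaces}, Ann. Acad. Sci. Fenn. Ser. A I Math. 5 (1980), 97--114.

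\end{thebibliography}

\end{document}
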